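\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal pinching in $\CP^m$]{An optimal differentiable pinching theorem in arbitrary codimension in complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed $n$-dimensional submanifolds of $\CP^m$ with $|h|^2\le 2\sqrt{n-1}$, in every codimension and for all $n$ above an absolute constant. Such a submanifold is diffeomorphic to $\Sp^n$, $\RP^n$ or $\CP^{n/2}$, unless it covers a Clifford hypersurface of a totally geodesic $\RP^{n+1}$. In particular, the constant is optimal. We show that the submanifold is either nearly complex everywhere or nearly totally real everywhere. In the first case the mean curvature flow converges to a round point or to a linear subspace. In the second case it need not do so, and we use the Ricci flow.
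\end{abstract}

\maketitle

\section{Introduction}

A family of immersions $F_t:M^n\to N^{n+q}$, $0\le t<T$, is a mean curvature flow if
\begin{equation}
\partial_tF=H,
\end{equation}
where $H$ is the trace of the second fundamental form $h$. A bound on $h$ that forces this flow to converge also determines the differentiable structure of $M$.

Theorems of this kind began with Huisken's work on hypersurfaces of Euclidean spaces and spheres \cite{Hu84,Hu87}. They were carried to higher codimension by Andrews and Baker \cite{AB} and Baker \cite{Ba}. In the unit sphere the critical constant is $2\sqrt{n-1}$. Lawson and Simons \cite{LS} showed that a closed submanifold of dimension $n\ge5$ with $|h|^2<2\sqrt{n-1}$ is homeomorphic to $\Sp^n$. Liu, Xu, Ye and Zhao \cite{LXYZ} conjectured a differentiable version, and Lei and Xu \cite{LX1} proved it for $n\ge6$ with the constant $\frac{3n+3}{2n+6}\sqrt{n-1}$.

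Let $\CP^m$ carry the Fubini--Study metric with sectional curvature between $1$ and $4$. Pipoli and Sinestrari \cite{PS} obtained a convergence theorem in $\CP^m$ for small codimension. Lei and Xu \cite{LX2} improved it as follows.

\begin{thmA}\label{thmA}
Let $F_0:M^n\to\CP^m$ be a closed submanifold of dimension $n\ge6$ and codimension $q$, with
\[
|h|^2<\begin{cases}\varphi(|H|^2),&q=1,\\ \frac{1}{n-1}|H|^2+2-\frac3n,&2\le q<n-4,\\ \psi(|H|^2),&q\ge n-4.\end{cases}
\]
Here $\varphi$ and $\psi$ are explicit functions such that $\varphi(x)/x$ and $\psi(x)/x$ tend to $\frac1{n-1}$ as $x\to\infty$, and $\psi(0)=0$. Then the mean curvature flow either shrinks to a round point in finite time or tends to a totally geodesic submanifold as $t\to\infty$.
\end{thmA}

Vogiatzi \cite{Vo} later studied the singularities of pinched flows in $\CP^m$. Related results that rest on intrinsic curvature can be found in \cite{LXZ,SS,Vl}.

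When $q\ge n-4$, Theorem \ref{thmA} says nothing about a submanifold whose mean curvature vanishes at a point, however small $h$ is. When $2\le q<n-4$, its bound at such a point is less than $2$. This leaves the basic question open: up to which size of $|h|^2$ must a submanifold of $\CP^m$ be diffeomorphic to one of the standard models? We answer it in large dimensions.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $F_0:M^n\to\CP^m$ be a closed connected immersed submanifold of dimension $n\ge n_0$ and arbitrary codimension. If
\[
|h|^2<2\sqrt{n-1},
\]
then $M$ is diffeomorphic to $\Sp^n$, $\RP^n$ or $\CP^{n/2}$.
\end{theorem}

\begin{remark}
All three types occur with $h=0$. The constant cannot be increased. Indeed, the hypersurface
\[
\mathcal T=\big(\Sp^1(r)\times\Sp^{n-1}(\sqrt{1-r^2})\big)/\{\pm1\}\subset\RP^{n+1}\subset\CP^{n+1},\qquad r^2=\frac1{1+\sqrt{n-1}},
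\]
has $|h|^2=2\sqrt{n-1}$ and infinite fundamental group. We have not computed $n_0$, and the proof does not treat small dimensions. Also, Theorem \ref{main} does not contain Theorem \ref{thmA}, which allows $|H|$ to be arbitrarily large.
\end{remark}

The proof uses two flows. Let $\omega$ be the restriction of the K\"ahler form to $M$, normalized so that $|\omega|^2=n$ on complex submanifolds.

\begin{theorem}\label{flows}
There is an absolute constant $C_0$ such that the following holds. Let $F_0:M^n\to\CP^m$ be closed and connected, with $n\ge n_0$ and $|h|^2\le2\sqrt{n-1}$.
\begin{enumerate}[\upshape(i)]
\item Suppose $|\omega|^2>C_0n^{2/3}$ at some point, which is automatic if $q<n-C_0n^{2/3}$. Then the mean curvature flow converges to a round point in finite time, or to a totally geodesic $\CP^{n/2}$ as $t\to\infty$. Accordingly, $M$ is diffeomorphic to $\Sp^n$ or $\CP^{n/2}$.
\item Otherwise, the Ricci flow deforms the induced metric to a metric of positive isotropic curvature.
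\end{enumerate}
\end{theorem}

\begin{remark}
The conclusion of (i) can fail in case (ii). By Oh's second variation formula \cite{Oh}, the Killing forms of $\RP^n\subset\CP^n$, which have eigenvalue $2(n-1)<2(n+1)$, define variations that decrease volume. The perturbed submanifolds have arbitrarily small $|h|$. They are not spheres, and their volume is less than that of a totally geodesic $\RP^n$. So their mean curvature flows converge neither to a round point nor to a totally geodesic submanifold.
\end{remark}

Under the weak inequality, $\mathcal T$ is the only new example.

\begin{theorem}\label{weak}
Let $F_0:M^n\to\CP^m$ be closed and connected, with $n\ge n_0$ and $|h|^2\le2\sqrt{n-1}$. Then one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $M$ is diffeomorphic to $\Sp^n$, $\RP^n$ or $\CP^{n/2}$;
\item $F_0$ is a covering of the hypersurface $\mathcal T$ in a totally geodesic $\RP^{n+1}$.
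\end{enumerate}
\end{theorem}

In Section 3 we deduce from the Codazzi equation that $|\omega|^2$ is everywhere close to $n$ or everywhere close to $0$. In Section 4 we construct a pinching condition for each case. These conditions depend on time, and are needed only for a time of order $(\log n)/n$ and $1/n$, respectively. In Section 5 we bound the fundamental group in the second case, and in Section 6 we prove the theorems.

\section{Notations and formulas}

Throughout, $M$ is closed and connected and $q=2m-n\ge1$. Repeated Latin indices are summed from $1$ to $n$ unless a range is displayed. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, independent of $n$, $m$ and the immersion. All statements are for $n\ge n_0$, and $n_0$ will be increased finitely many times.

Let $\{e_i\}$ be an orthonormal tangent frame and put $h_{ij}=h(e_i,e_j)$. Choose an orthonormal normal frame $\{\nu_\alpha\}$ with $H=|H|\nu_1$, and let $A_\alpha$ be the shape operators. A ring denotes the traceless part. Set
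\[
x=\frac{|H|^2}{n^2},\qquad y=|\mathring h|^2,\qquad y_\perp=\sum_{\alpha>1}|A_\alpha|^2\le y,
\]
so that $|h|^2=y+nx$. Write $Je_i=\omega_{ij}e_j+P_i$ with $P_i$ normal, and put
\[
\Pi_{ij}=\la P_i,P_j\ra=\delta_{ij}-\omega_{ik}\omega_{jk},\qquad p=|P|^2=\tr\Pi,\qquad w_i=\omega_{ij}P_j .
\]
Then $0\le\Pi\le\id$, $p+|\omega|^2=n$ and $p\le q$. For a normal vector $\xi$, let $J^\perp\xi$ be the normal part of $J\xi$. The tangential part satisfies $|(J\xi)^T|^2\le\min\{1,p\}|\xi|^2$. From $J^2=-1$ we get $J^\perp P_i=-w_i$. Since $J$ is parallel,
\begin{equation}\label{dJ}
\begin{gathered}
\nabla_k\omega_{ij}=\la h_{kj},P_i\ra-\la h_{ki},P_j\ra,\qquad \nabla_kP_i=J^\perp h_{ki}-\omega_{ij}h_{kj},\\
(\nabla_kJ^\perp)\xi=\la\xi,P_j\ra h_{kj}-\la\xi,h_{kj}\ra P_j .
\end{gathered}
\end{equation}
In particular $|\nabla\omega|\le2|h|$ and $|\nabla P|\le2|h|$. The Codazzi equation is
\begin{equation}\label{cod}
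\nabla_kh_{li}-\nabla_lh_{ki}=\omega_{li}P_k-\omega_{ki}P_l-2\omega_{kl}P_i .
\end{equation}

We regard curvature tensors as operators on $\Lambda^2$, with $|R|^2=\frac14R_{ijkl}R_{ijkl}$ and identity $I$. For symmetric $A$ and $B$ we put $(A\wedge B)(u\wedge v)=\frac12(Au\wedge Bv+Bu\wedge Av)$. The Gauss equation is
\begin{equation}\label{gauss}
R=I+R_\omega+\sum_\alpha A_\alpha\wedge A_\alpha,\qquad (R_\omega)_{ijkl}=\omega_{ik}\omega_{jl}-\omega_{il}\omega_{jk}+2\omega_{ij}\omega_{kl}.
\end{equation}
The components of $R_\omega$ are $O(1)$, its norm is $O(|\omega|^2)$, and its Ricci tensor is $3\omega\omega^T$.

\begin{lemma}\label{ric}
Suppose $|h|^2\le2\sqrt{n-1}$.
\begin{enumerate}[\upshape(i)]
\item $\Ric\ge0$. If $\Ric_{11}=0$, then $\omega_{1j}=0$ for all $j$, and for some unit normal $\nu$,
\[
h=(n-1)^{-1/4}\operatorname{diag}(-\sqrt{n-1},1,\dots,1)\,\nu .
\]
\item $\Ric_{11}+\Ric_{22}\ge n/2$ in every orthonormal frame.
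\item $\sum_{j\le k}\Ric_{jj}\ge k(n-1)-Cn^{3/2}$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gauss},
\[
\Ric_{11}=n-1+3\sum_j\omega_{1j}^2+\sum_{j>1}\big(\la h_{11},h_{jj}\ra-|h_{1j}|^2\big).
\]
For each $j>1$ we have $-2\la h_{11},h_{jj}\ra\le(n-1)^{-1/2}|h_{11}|^2+(n-1)^{1/2}|h_{jj}|^2$. So the last sum is at least $-\frac12\sqrt{n-1}\,|h|^2$. Equality requires $h$ to be diagonal and $h_{11}=-\sqrt{n-1}\,h_{jj}$ for all $j>1$. This gives (i). Similarly,
\[
\Ric_{11}+\Ric_{22}\ge2(n-1)-|h_{11}+h_{22}|\Big|\sum_{j>2}h_{jj}\Big|-2|h|^2\ge(2-\sqrt2)n-C\sqrt n .
\]
For (iii), use $|H|\,|\sum_{j\le k}h_{jj}|\le n|h|^2$.
\end{proof}

The next estimate is contained in the proof of \cite[Lemma 2.1]{LX2}.

\begin{lemma}\label{grad}
$|\nabla\mathring h|^2\ge\frac1n|\nabla H|^2+2p(n-p)$.
\end{lemma}

\begin{proof}
Let $S$ be the symmetrization of $\nabla h$. By \eqref{cod}, $\nabla_kh_{li}=S_{kli}-\omega_{ki}P_l-\omega_{kl}P_i$. Hence $|\nabla h|^2=|S|^2+2p(n-p)+2|w|^2$ and $\tr S=\nabla H+2w$. Huisken's inequality $|S|^2\ge\frac3{n+2}|\tr S|^2$ and the Cauchy--Schwarz inequality give $|S|^2+2|w|^2\ge\frac3{n+8}|\nabla H|^2\ge\frac2n|\nabla H|^2$.
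\end{proof}

Along the mean curvature flow we write $\Box=\frac1{2n}(\partial_t-\Delta)$.

\begin{lemma}\label{evo}
For every number $b\le2$,
\begin{align}
\Box y-b\,\Box x&\le-2p+\frac{2p^2}n-y-bx+\frac{|h|^2}n(y-bx)\notag\\
&\quad+\frac{y_\perp}n\big(2y-(n-b)x\big)+\frac Cn\big((1+p)y+|b|x\big),\label{evoy}\\
\Box p&\le-2x(1-p)_++\frac xn+\frac Cnp(x+y).\label{evop}
\end{align}
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{LX2},
\begin{align*}
(\partial_t-\Delta)y&=-2|\nabla\mathring h|^2-2ny+2\big(R_1-\tfrac1nR_2\big)+2\big(S_1-\tfrac3nS_2\big),\\
(\partial_t-\Delta)|H|^2&=-2|\nabla H|^2+2n|H|^2+2R_2+6S_2,
\end{align*}
where $R_2=|H|^2(|h|^2-y_\perp)$ and $S_2=|(JH)^T|^2$. The terms $R_1$ and $S_1$ satisfy
\[
R_1\le|h|^4-2nxy_\perp+2yy_\perp,\qquad S_1\le\tfrac3nS_2+C(1+p)y .
\]
These bounds follow from \cite[Lemma 3.4]{LX2}, whose proof is algebraic and holds in any codimension; the first goes back to \cite{AB}. Together with Lemma \ref{grad} they give \eqref{evoy}.

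For \eqref{evop}, put $T_{kij}=\la h_{ki},P_j\ra$ and $B_{ij}=\la h_{ki},h_{kj}\ra$. The normal part of the time derivative of $e_i$ is $\nabla_iH$. So the computation behind \eqref{dJ} gives $\nabla_tP_i=J^\perp\nabla_iH-\omega_{ij}\nabla_jH$. By \eqref{cod}, $\nabla_kh_{ki}=\nabla_iH+3w_i$. Differentiating \eqref{dJ} once more, we obtain
\[
(\nabla_t-\Delta)P_i=6\omega_{ij}w_j+B_{ij}P_j+(T_{kji}-2T_{kij})h_{kj}.
\]
Therefore
\[
n\,\Box p=-|\nabla P|^2-6|w|^2+B_{ij}\Pi_{ij}+|T|^2-2T_{kij}T_{kji}.
\]
Splitting $h=\mathring h+\frac1nHg$, we find
\[
B_{ij}\Pi_{ij}\le2p(x+y),\qquad |T|^2\le py+\tfrac1nS_2,\qquad -T_{kij}T_{kji}\le py+2p\sqrt{xy}.
\]
Next, \eqref{dJ} gives
\[
\nabla_kP_k=J^\perp H,\qquad \omega_{ik}\nabla_kP_i=-\big(1-\tfrac pn\big)H+\Pi_{kj}\mathring h_{kj}.
\]
The tensors $g$ and $\omega$ are orthogonal and have squared norm at most $n$. Also $|\Pi|^2\le p$. Bessel's inequality yields
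\[
|\nabla P|^2\ge\big(nx-\tfrac1nS_2\big)+\big(nx-2px-2\sqrt{pxy}\big).
\]
Now use $2\sqrt{pxy}\le x+py$ and $S_2\le\min\{1,p\}n^2x$.
\end{proof}

\section{An estimate for the K\"ahler form}

\begin{proposition}\label{dich}
There is an absolute constant $C_0$ such that, if $|h|^2\le2\sqrt{n-1}$, then either $p\le C_0n^{2/3}$ on all of $M$, or $|\omega|^2\le C_0n^{2/3}$ on all of $M$.
\end{proposition}

\begin{proof}
Put $v_l=\la h_{li},P_i\ra$ and $X_k=\omega_{kl}v_l$. Then $|X|\le|v|\le\sqrt n\,|h|$, and
\[
\operatorname{div}X=(\nabla_k\omega_{kl})v_l+\omega_{kl}\la h_{li},\nabla_kP_i\ra+\omega_{kl}\la\nabla_kh_{li},P_i\ra .
\]
By \eqref{dJ}, the first two terms add up to at most $(2n+2)|h|^2$. By \eqref{cod}, the third equals $-\omega_{kl}\omega_{ki}\Pi_{li}-p|\omega|^2$, which is at most $-p(n-p)$. So $\mu=\min\{p,n-p\}$ satisfies
\begin{equation}\label{div}
\tfrac n2\mu\le Cn^{3/2}-\operatorname{div}X,\qquad |X|\le Cn^{3/4}.
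\end{equation}

Fix $o\in M$ and $r>0$. Let $\varrho$ be the distance from $o$, and let $\Psi$ be the multiple of $\exp(-n\varrho^2/2r^2)$ with $\int\Psi=1$. Since $\Ric\ge0$, we have $\Delta\varrho^2\le2n$ in the sense of distributions. Testing this against $\Psi$ gives $\int\varrho^2\Psi\le r^2$. Hence
\[
\int|\nabla\Psi|=\frac n{r^2}\int\varrho\,\Psi\le\frac nr .
\]
Integrating \eqref{div} against $\Psi$, we get $\int\mu\Psi\le C(n^{1/2}+n^{3/4}/r)$.

The function $\sqrt\mu=\min\{|P|,|\omega|\}$ is $3n^{1/4}$-Lipschitz, so $\mu(o)\le2\mu+18n^{1/2}\varrho^2$. Thus
\[
\mu(o)\le C\big(n^{1/2}+n^{3/4}r^{-1}+n^{1/2}r^2\big).
\]
The choice $r=n^{1/12}$ gives $\mu\le C_0n^{2/3}$ everywhere. Since $C_0n^{2/3}<n/2$ and $M$ is connected, the proposition follows.
\end{proof}

\section{Preservation of curvature pinching}

In this section the initial immersion satisfies $|h|^2\le2\sqrt{n-1}$.

\subsection{The case of $p\le C_0n^{2/3}$}

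Let $\tau=2nt$ and $\eta=n^{-1/5}$. Define
\[
a=2.1\sqrt n\,\ee^{-(1-\eta)\tau},\qquad b=a-\tfrac13-n\ee^{-2\tau},\qquad \varepsilon=1-(1-n^{-1/4})\ee^{-\tau}.
\]
A prime denotes $d/d\tau$. The following properties are checked in the Appendix.

\begin{lemma}\label{fun1}
For $0\le\tau\le\log n$:
\begin{enumerate}[\upshape(i)]
\item $0<a\le3\sqrt n$, $b\le0.9$ and $n^{-1/4}\le\varepsilon\le1$;
\item $a'+a=\eta a$, $\varepsilon'+\varepsilon=1$ and $b'+2b-a+0.9\,\varepsilon\ge0.1$;
\item at $\tau=\log n$ we have $a<\frac12<\varepsilon$ and $b<0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{pre1}
Suppose $p\le C_0n^{2/3}$ initially. Then the mean curvature flow satisfies
\[
y+\varepsilon p<a+bx
\]
for all $t\in[0,T)$ with $\tau\le\log n$.
\end{theorem}

\begin{proof}
Let $U=y+\varepsilon p-a-bx$. At $t=0$,
\[
U\le|h|^2+C_0n^{5/12}-2.1\sqrt n<0 .
\]
It suffices to show that $\Box U<0$ wherever $U=0$.

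At such a point $y-bx=a-\varepsilon p$, and each of $y$, $\varepsilon p$ and $|b|x$ is at most $a+x$. It follows that
\[
\frac{|h|^2}n(y-bx)\le ax-\varepsilon px+\frac{ay}n,\qquad y_\perp\big(2y-(n-b)x\big)\le2ay .
\]
Lemma \ref{evo} now gives
\[
\Box U\le-(a'+a)-(b'+2b-a)x+(\varepsilon'+\varepsilon-2)p-\varepsilon x\big(p+2(1-p)_+\big)+\mathcal E,
\]
where
\[
\mathcal E=\frac Cn(a+1)(a+x)+\frac C{n\varepsilon}\,p(a+x).
\]
By Lemma \ref{fun1}(i), $\mathcal E\le Cn^{-1/4}(a+x+p+\varepsilon px)$. Moreover,
\[
p+2(1-p)_+\ge\max\{1,p\}\ge0.9+0.1p .
\]
Using Lemma \ref{fun1}(ii), we conclude that
\[
\Box U\le-\eta a-0.1x-p-0.1\varepsilon px+Cn^{-1/4}(a+x+p+\varepsilon px)<0 .\qedhere
\]
\end{proof}

\subsection{The case of $|\omega|^2\le C_0n^{2/3}$}

We now evolve the induced metric by the Ricci flow, with time normalized so that $\partial_sg=-\Ric$. A prime denotes $d/ds$. Decompose a curvature operator as
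\[
R=KI+2E\wedge\id+W,
\]
where $E$ is traceless and $W$ is the Weyl part. By \cite[Section 2]{BW}, Hamilton's ODE $R'=R^2+R^\#$ takes the form
\begin{equation}\label{ode}
\begin{aligned}
K'&=(n-1)K^2+c_n|E|^2,\qquad c_n=\tfrac{(n-2)^2}{n(n-1)}<1,\\
E'&=(n-2)KE-2(E^2)^\circ+W*E,\\
W'&=(n-2)(E\wedge E)_W+W^2+W^\#.
\end{aligned}
\end{equation}
Here $(W*E)_{ij}=W_{ikjl}E_{kl}$, so $|W*E|\le2|W||E|$. The Weyl part of $E\wedge E$ is
\begin{equation}\label{EE}
(E\wedge E)_W=E\wedge E+\tfrac2{n-2}(E^2)^\circ\wedge\id+\tfrac{|E|^2}{n(n-1)}I,
\end{equation}
and its norm is at most $|E|^2/\sqrt2$. Also $|W^2+W^\#|\le C|W|^2$ with $C$ independent of $n$. Indeed, in index notation this tensor is a sum of three products of $n^2\times n^2$ matrices whose entries are the components of $W$.

For an orthonormal four-frame and a symmetric $S$, put
\[
\Iso(R)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234},\qquad \tr_4S=\sum_{i\le4}S_{ii}.
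\]
Positive isotropic curvature means $\Iso(R)>0$ for all four-frames. We have
\begin{equation}\label{iso}
\Iso(R)=4K+2\tr_4E+\Iso(W),\qquad \Iso(S\wedge S)\ge\tfrac12(\tr_4S)^2-|S|^2 .
\end{equation}
The inequality holds because
\[
\Iso(S\wedge S)\ge(S_{11}+S_{22})(S_{33}+S_{44})-2(S_{13}^2+S_{14}^2+S_{23}^2+S_{24}^2).
\]

Let $u=1+n^{-2/3}-(n-1)s$ and $\kappa=1/u$, so that $\kappa'=(n-1)\kappa^2$. Define $s_1$ by $u(s_1)=1.96/\sqrt n$. With $\Theta=n^{3/4}$, set
\[
\tilde a=2.01\sqrt n\,\ee^{\Theta s},\qquad \tilde b=\ee^{\Theta s}\big((2.01\sqrt n+1)u-nu^2\big).
\]
The next lemma is also proved in the Appendix.

\begin{lemma}\label{fun2}
We have $s_1\le2/n$, and on $[0,s_1]$:
\begin{enumerate}[\upshape(i)]
\item $\tilde a\le3\sqrt n$ and $\tilde b\le\frac19$;
\item $\tilde a'=\Theta\tilde a$ and $\tilde b'+2(n-1)\kappa\tilde b>\Theta\tilde b+(n-1)\tilde a$;
\item at $s=s_1$ we have $4\kappa>1.01\,\tilde a+n^{7/5}s_1$.
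\end{enumerate}
\end{lemma}

Put $z=K-\kappa$ and $Y=\tilde a+\tilde bz$. For an absolute constant $C_1$, let $\mathcal C_s$ be the set of curvature operators that satisfy, for all four-frames,
\begin{align}
z&\ge\tfrac12n^{-2/3},\label{c0}\\
G:=|E|^2/z&\le Y,\label{c1}\\
|W|&\le Y+C_1n^{2/3}+n^{7/5}s,\label{c2}\\
\Phi:=\frac{(\tr_4E)^2}{2z}-\Iso(W)&\le1.01\,Y+n^{7/5}s.\label{c3}
\end{align}
The functions $z$ and $Y$ are affine in $R$, and $G$, $|W|$ and $\Phi$ are convex on $\{z>0\}$. So $\mathcal C_s$ is closed, convex and $O(n)$-invariant.

\begin{theorem}\label{pre2}
Suppose $|\omega|^2\le C_0n^{2/3}$. For a suitable $C_1$, the curvature of $g(s)$ lies in $\mathcal C_s$ for all $s\le s_1$ at which the Ricci flow exists.
\end{theorem}

\begin{proof}
We first consider $s=0$. By \eqref{gauss},
\[
R=(1+x)I+2\sqrt x\,\mathring A_1\wedge\id+R_\omega+\sum_\alpha\mathring A_\alpha\wedge\mathring A_\alpha .
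\]
The sum of the last two terms has norm $O(n^{2/3})$. Its Ricci tensor is $3\omega\omega^T-\sum_\alpha\mathring A_\alpha^2$, which has norm $O(n^{1/2})$ and trace $O(n^{2/3})$. Consequently $|W|\le C_1n^{2/3}$ for a suitable $C_1$, and
\[
z=x+n^{-2/3}+O(n^{-4/3}),\qquad \big|E-\sqrt x\,\mathring A_1\big|=O(n^{-1/2}).
\]
This gives \eqref{c0} and $z\ge x$. Each component of $W$ differs by $O(1)$ from that of $\sum_\alpha\mathring A_\alpha\wedge\mathring A_\alpha$. Using \eqref{iso}, we obtain
\begin{gather*}
|E|/\sqrt z\le\sqrt y+O(n^{-1/6}),\qquad |\tr_4E|/\sqrt z\le|\tr_4\mathring A_1|+O(n^{-1/6}),\\
\Iso(W)\ge\tfrac12(\tr_4\mathring A_1)^2-y-O(1).
\end{gather*}
Since $y\le2\sqrt n$, both $G$ and $\Phi$ are at most $y+O(n^{1/12})$. On the other hand,
\[
Y\ge2.01\sqrt n-nu(0)^2z\ge y+0.01\sqrt n-O(n^{1/3}).
\]
Hence $R\in\mathcal C_0$.

By Hamilton's maximum principle for time-dependent convex sets \cite{Ha86,CL}, it remains to show that the ODE \eqref{ode} preserves the family $\mathcal C_s$. We check that, at a point of $\mathcal C_s$, the left side of each of \eqref{c1}--\eqref{c3} grows strictly more slowly than the right side when the two are equal. Condition \eqref{c0} is preserved because
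\[
z'=(n-1)z(z+2\kappa)+c_n|E|^2>0 .
\]

On $\mathcal C_s$ we have
\[
0\le Y\le3\sqrt n+\tfrac19z,\qquad |W|\le Y+Cn^{2/3},\qquad 4|E|\le z+4Y .
\]
If $\tilde b<0$, then $-\tilde b|E|^2\le-\tilde bzY\le\tilde aY$. So Lemma \ref{fun2} gives, for either sign of $\tilde b$,
\begin{equation}\label{dY}
Y'>\Theta Y+(n-1)zY-\tilde aY\ge(n-1)zY+\tfrac12n^{3/4}Y .
\end{equation}
We shall also use
\begin{equation}\label{err}
Y\big(|E|+|W|\big)+|W|^2\le CzY+Cn^{2/3}Y+Cn^{4/3},
\end{equation}
and the identity $2(n-2)K-(n-1)(z+2\kappa)=(n-3)z-2\kappa$.

If $G=Y$, then \eqref{ode} gives
\begin{align*}
G'&\le Y\big((n-3)z+4|E|+4|W|\big)\le Y\big((n-2)z+8Y+Cn^{2/3}\big)\\
&\le Y\big((n-1)z+Cn^{2/3}\big)<Y'.
\end{align*}
For \eqref{c2}, we have by \eqref{dY} and \eqref{err}
\[
|W|'\le\tfrac n{\sqrt2}\,zY+C|W|^2<Y'+n^{7/5}.
\]
For \eqref{c3}, we use $|\tr_4S|\le2|S|$ together with \eqref{ode}, \eqref{EE} and \eqref{iso}:
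\begin{align*}
\Big(\frac{(\tr_4E)^2}{2z}\Big)'&\le\frac{n-3}2(\tr_4E)^2+8Y\big(|E|+|W|\big),\\
\Iso(W)'&\ge\frac{n-2}2(\tr_4E)^2-(n+C)|E|^2-C|W|^2 .
\end{align*}
Subtracting, and using \eqref{dY} and \eqref{err}, we get
\[
\Phi'\le(n+C)zY+Cn^{2/3}Y+Cn^{4/3}<1.01\,Y'+n^{7/5}.\qedhere
\]
\end{proof}

\section{An estimate for the fundamental group}

Positive isotropic curvature will identify $M$ only as a spherical space form. The following proposition restricts the group.

\begin{proposition}\label{pi1}
Suppose $|h|^2\le2\sqrt{n-1}$ and $|\omega|^2\le C_0n^{2/3}$, and suppose the universal cover $\widetilde M$ is homeomorphic to $\Sp^n$. Then $\pi_1(M)$ has order at most two.
\end{proposition}

The hypotheses of the proposition are assumed in Lemmas \ref{L2} and \ref{prim}, and the metric is the induced one.

Let $L=F_0^*\mathcal O(1)$, with its canonical unitary connection $D$. There is a tautological unit section $\phi$ of $L\otimes\mathbb C^{m+1}$. In a local unitary trivialization, $\phi$ is a lift of $F_0$ to $\Sp^{2m+1}$, and $\phi_k=D_k\phi$ is the horizontal lift of $e_k$. We identify normal vectors with their horizontal lifts, and $\la\,,\ra$ is the real inner product. Then
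\begin{equation}\label{str}
D_j\phi_k=h_{jk}-\delta_{jk}\phi-\omega_{jk}\,\ii\phi .
\end{equation}
In particular, $D$ has curvature $-2\ii\omega$.

The first lemma uses the harmonic map heat flow of Eells and Sampson \cite{ES}. For related uses of this flow with positively curved targets, see \cite{LW}.

\begin{lemma}\label{L2}
The bundle $L^2$ is topologically trivial.
\end{lemma}

\begin{proof}
Consider $Q=\phi\otimes\phi+\phi_k\otimes\phi_k$, a section of $L^2\otimes\mathbb C^{(m+1)^2}$. The Hermitian products of the $\phi_k$ are $\delta_{jk}\pm\ii\omega_{jk}$. Hence $|Q|^2=1+n-|\omega|^2\ge n/2$. By \eqref{str},
\[
D_jQ=\zeta_{jk}\otimes\phi_k+\phi_k\otimes\zeta_{jk},\qquad \zeta_{jk}=h_{jk}-\omega_{jk}\,\ii\phi ,
\]
so $|DQ|^2\le8(|h|^2+|\omega|^2)$. Thus $f=[Q]$ is a map from $M$ to a complex projective space, with $f^*\mathcal O(1)=L^2$ and $|df|^2\le Cn^{-1/3}\le1$.

Evolve $f$ by the harmonic map heat flow. Let $e=|df|^2$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $df$. By Lemma \ref{ric}, all Ricci eigenvalues are nonnegative, and all but the smallest are at least $n/4$. So the Ricci term in the Bochner formula is at least $\frac n4(e-\sigma_1^2)$. The curvature term of the target is at most $4\sum_{i\ne j}\sigma_i^2\sigma_j^2\le8e(e-\sigma_1^2)$. Therefore
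\[
\tfrac12(\partial_t-\Delta)e\le-|\nabla df|^2-\big(\tfrac n4-8e\big)(e-\sigma_1^2).
\]
The bound $e\le1$ is preserved. So the flow exists for all time and subconverges smoothly to a harmonic map $f_\infty$ homotopic to $f$.

Integrating the same inequality for $f_\infty$, we see that $df_\infty$ is parallel and has rank at most one. If the rank were one, $\widetilde M$ would carry a nonzero parallel vector field. This is impossible on a compact simply connected manifold. Hence $f$ is null-homotopic.
\end{proof}

\begin{lemma}\label{prim}
There is a one-form $\theta$ with $d\theta=\omega$ and $|\theta|\le Cn^{1/3}$.
\end{lemma}

\begin{proof}
Let $\beta_t$ solve the Hodge heat equation with $\beta_0=\omega$. By Lemma \ref{ric}(ii) and \eqref{gauss}, the Weitzenb\"ock term on two-forms satisfies
\[
2\Ric_{ij}\beta_{ik}\beta_{jk}-R_{ijkl}\beta_{ij}\beta_{kl}\ge\big(\tfrac n2-Cn^{2/3}\big)|\beta|^2\ge\tfrac n3|\beta|^2 .
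\]
Hence $(\partial_t-\Delta)|\beta|^2\le-2|\nabla\beta|^2-\frac{2n}3|\beta|^2$, and $|\beta_t|\le\ee^{-nt/3}\max|\omega|$.

Since $\Ric\ge0$, we have $(\partial_t-\Delta)|\delta\beta|^2\le0$. Also $|\delta\beta|^2\le n|\nabla\beta|^2$. So $(t-t_0)|\delta\beta|^2+\frac n2|\beta|^2$ is a subsolution of the heat equation for $t\ge t_0$. Starting at half the final time, we obtain
\[
|\delta\beta_t|\le\sqrt{n/t}\;\ee^{-nt/6}\max|\omega| .
\]
The form $\theta=\int_0^\infty\delta\beta_t\,dt$ is smooth and satisfies $|\theta|\le\sqrt{6\pi}\max|\omega|$. As $\beta_t$ is closed, $d\theta=-\int_0^\infty\partial_t\beta_t\,dt=\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pi1}]
The connection $D+2\ii\theta$ is flat. Let $\chi:\pi_1(M)\to U(1)$ be its holonomy. Since $L^2$ is trivial and every closed one-form on $M$ is exact, $\chi^2=1$. It remains to prove that $\chi$ is injective. For this we adapt the averaging argument of Lawson and Simons \cite{LS}.

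Suppose $\ker\chi$ contains a subgroup $\mathbb Z_\ell$ of prime order, and let $M'=\widetilde M/\mathbb Z_\ell$. Choose an odd integer $k$ between $n/3$ and $n/2$. Then $H_k(M';\mathbb Z)=\mathbb Z_\ell$. By Federer and Fleming \cite{FF}, there is a nonzero integral $k$-cycle $\Sigma$ in $M'$ of least mass in its homology class.

Trivialize $L$ over $M'$ by a unit section that is parallel for the flat connection. Then $\phi$ and $\phi_l$ take values in $\mathbb C^{m+1}$, and \eqref{str} becomes
\[
\nabla_j\phi_l=-\delta_{jl}\phi+Z_{jl},\qquad Z_{jl}=h_{jl}-\omega_{jl}\,\ii\phi+2\theta_j\,\ii\phi_l .
\]
We have $Z_{jl}\perp\phi$, and Lemma \ref{prim} gives
\[
|Z|^2\le Cn^{5/3},\qquad \Big|\sum_{j\le k}Z_{jj}\Big|^2\le2k|h|^2+8|\theta|^2\le Cn^{3/2}.
\]

Let $V$ be a vector field on $M'$, and let $\xi=e_1\wedge\dots\wedge e_k$. Under the maps $\exp(tV)$, the second derivative of the Jacobian on $\xi$ at $t=0$ is at most
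\[
\mathcal J_\xi(V)=\Big(\sum_{j\le k}\la\nabla_jV,e_j\ra\Big)^2+\sum_{j\le k}|\nabla_jV|^2-\sum_{j\le k}R(V,e_j,V,e_j).
\]
Take $V_c=\la c,\phi_l\ra e_l$, where $c$ runs over a real orthonormal basis of $\mathbb C^{m+1}$. Then $\sum_cV_c\otimes V_c=g$. By Lemma \ref{ric}(iii),
\begin{align*}
\sum_c\mathcal J_\xi(V_c)&\le k^2+\Big|\sum_{j\le k}Z_{jj}\Big|^2+k+|Z|^2-\sum_{j\le k}\Ric_{jj}\\
&\le-k(n-2-k)+Cn^{5/3}<0
\end{align*}
for every $\xi$. So one of the variations has negative second derivative of mass on $\Sigma$, a contradiction.
\end{proof}

\section{Convergence}

We recall three known results.

\begin{thmA}[Baker \cite{Ba}; see also \cite{BN}]\label{baker}
Let a closed submanifold of dimension $d\ge4$ in a unit sphere satisfy $|h|^2<\frac1{d-1}|H|^2+2$. Then its mean curvature flow shrinks to a round point, or converges smoothly to a great sphere as $t\to\infty$.
\end{thmA}

\begin{thmA}[Ni--Wu \cite{NW}]\label{niwu}
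A complete manifold of dimension at least three with bounded curvature is compact if $R\ge\delta\,\mathrm{scal}\cdot I>0$ for some constant $\delta>0$.
\end{thmA}

\begin{thmA}[Brendle \cite{Br}, Huang {\cite[Corollary 1.3]{Hg}}]\label{pic}
A closed connected manifold of dimension at least $12$ with positive isotropic curvature and finite fundamental group is diffeomorphic to a spherical space form.
\end{thmA}

\begin{proof}[Proof of Theorem \ref{flows}]
(i) By Proposition \ref{dich}, $p\le C_0n^{2/3}$ everywhere, so Theorem \ref{pre1} applies. Let $t_1=(\log n)/2n$.

Suppose first that $T>t_1$. By Lemma \ref{fun1}(iii), $y+2p<2$ at time $t_1$. Pull back the Hopf fibration to obtain an $\Sp^1$-equivariant immersion $\widehat M^{n+1}\to\Sp^{2m+1}$. The fibres are geodesics, so the flow lifts to a mean curvature flow, with $|\widehat H|=|H|$ and $|\widehat h|^2=|h|^2+2p$; see \cite{La,Pi}. At time $t_1$,
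\[
|\widehat h|^2=\tfrac1n|\widehat H|^2+y+2p<\tfrac1n|\widehat H|^2+2 .
\]
So Theorem \ref{baker} applies with $d=n+1$. The lifted submanifolds contain great circles and cannot shrink to a point. Hence they converge to a great $(n+1)$-sphere. This sphere is $\Sp^1$-invariant, and it is covered once because it is simply connected. Passing to quotients, $F_t$ converges to a diffeomorphism onto a linear $\CP^{n/2}$.

Suppose next that $T\le t_1$. Then $|h|$ is unbounded, and $y\le3\sqrt n+0.9x$ on $[0,T)$. Rescale at points and times $t_j\to T$ where $|h|$ attains its maximum over $M\times[0,t_j]$. By the standard derivative estimates and compactness theorem (see \cite{Ba}), a subsequence converges to a complete nonflat flow in $\mathbb R^{2m}$, defined for $t\le0$. The limit has bounded curvature and satisfies $y\le0.9x$. On it,
\[
f:=\tfrac1{n-1}|H|^2-|h|^2=\tfrac n{n-1}x-y\ge0.1x .
\]
In Euclidean space the computation for \eqref{evoy}, with $b=\frac n{n-1}$, gives
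\[
\tfrac12(\partial_t-\Delta)f\ge|h|^2f+y_\perp\big((n-b)x-2y\big)\ge0 .
\]
Since $f>0$ at the base point, the strong maximum principle gives $f>0$ everywhere at $t=0$.

The eigenvalues of $A_1\wedge A_1$ are at least $\frac12\big(\frac1{n-1}|H|^2-|A_1|^2\big)$, and those of $A_\alpha\wedge A_\alpha$ are at least $-\frac12|A_\alpha|^2$. So $R\ge\frac12fI$, while $\mathrm{scal}\le|H|^2\le10n^2f$. By Theorem \ref{niwu}, the limit is compact. As $M$ is connected, $\min_M|H|\to\infty$ along the times $t_j$. We also have
\[
|h|^2\le3\sqrt n+\Big(\frac1n+\frac{0.9}{n^2}\Big)|H|^2,\qquad \frac1n+\frac{0.9}{n^2}<\frac1{n-1}.
\]
Thus $F_{t_j}$ satisfies the hypothesis of Theorem \ref{thmA} for large $j$. Since $T$ is finite, the flow converges to a round point.

(ii) Now Theorem \ref{pre2} applies. Suppose the Ricci flow exists on $[0,s_1]$. By \eqref{iso}, \eqref{c3} and Lemma \ref{fun2}, at time $s_1$ we have
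\begin{align*}
\Iso(R)&\ge4\kappa+4z+2\tr_4E+\frac{(\tr_4E)^2}{2z}-1.01\,Y-n^{7/5}s_1\\
&\ge\big(4\kappa-1.01\,\tilde a-n^{7/5}s_1\big)+(2-1.01\,\tilde b)z>0 .
\end{align*}

Suppose instead that the flow becomes singular no later than $s_1$. Up to the singular time,
\[
K>0,\qquad |E|^2\le K\big(3\sqrt n+\tfrac19K\big),\qquad |W|\le\tfrac19K+Cn^{2/3}.
\]
Rescale at points of maximal curvature. By Perelman's noncollapsing theorem \cite{Pe} and Hamilton's compactness theorem \cite{Ha95}, we obtain a complete nonflat ancient solution with bounded curvature. It satisfies $|E|\le K/3$ and $|W|\le K/9$, and $K>0$ by the strong maximum principle. Hence
\[
R\ge\big(K-\sqrt2\,|E|-|W|\big)I\ge0.4\,KI .
\]
By Theorem \ref{niwu}, the limit is compact. So $g(s)$ has positive curvature operator, and hence positive isotropic curvature, for some $s$ near the singular time.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{weak}]
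Assume $|h|^2\le2\sqrt{n-1}$, and suppose first that $\pi_1(M)$ is finite. In case (i) of Theorem \ref{flows}, $M$ is diffeomorphic to $\Sp^n$ or $\CP^{n/2}$. In case (ii), Theorem \ref{pic} shows that $M$ is diffeomorphic to $\Sp^n/\Gamma$, with $\Gamma\subset O(n+1)$ acting freely. By Proposition \ref{pi1}, $\Gamma\subset\{\pm1\}$. So $M$ is diffeomorphic to $\Sp^n$ or $\RP^n$.

Suppose now that $\pi_1(M)$ is infinite. Since $\Ric\ge0$, the splitting theorem \cite{CG} provides a parallel unit vector field $e_1$ on $\widetilde M$. Then $\Ric_{11}=0$. By Lemma \ref{ric}(i), $\omega_{1j}=0$ and $h_{ij}=A_{ij}\nu$, where
\[
A=(n-1)^{-1/4}\operatorname{diag}(-\sqrt{n-1},1,\dots,1)
\]
is parallel. In particular $|h|^2=2\sqrt{n-1}$, which proves Theorem \ref{main}.

Equation \eqref{cod} now reads
\[
A_{li}\nabla_k\nu-A_{ki}\nabla_l\nu=\omega_{li}P_k-\omega_{ki}P_l-2\omega_{kl}P_i .
\]
Taking $i=1$ and $k,l>1$ gives $\omega_{kl}P_1=0$. As $|P_1|=1$, we get $\omega=0$. Taking $l=i\ne k$ then gives $\nabla\nu=0$. The first formula in \eqref{dJ}, with $k=j\ne i$, gives $\la\nu,P_i\ra=0$.

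Since $\omega=0$, the immersion has a horizontal lift $\phi:\widetilde M\to\Sp^{2m+1}$. It satisfies
\[
\nabla_j\phi_k=A_{jk}\nu-\delta_{jk}\phi,\qquad d\nu(e_j)=-A_{jk}\phi_k .
\]
So the real span $V$ of $\phi,\phi_1,\dots,\phi_n,\nu$ is constant, and $V\perp\ii V$. The unit sphere of $V$ projects onto a totally geodesic $\RP^{n+1}$. In that sphere, $\phi$ is a complete hypersurface with parallel shape operator $A$. It therefore covers $\Sp^1(r)\times\Sp^{n-1}(\sqrt{1-r^2})$ with $r^2=1/(1+\sqrt{n-1})$. Hence $F_0$ covers $\mathcal T$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{fun1}]
Put $\sigma=\sqrt n\,\ee^{-\tau}$. Since $\eta\log n\to0$, we have $a\le2.2\,\sigma$ for $\tau\le\log n$. Hence
\[
b\le2.2\,\sigma-\sigma^2-\tfrac13\le1.21-\tfrac13<0.9 .
\]
The other bounds in (i) are immediate. Part (iii) follows because $\sigma=n^{-1/2}$ at $\tau=\log n$.

The two identities in (ii) hold by definition, and $b'+2b-a=\eta a-\frac23$. For $\tau\le2$ we have $\eta a\ge2\ee^{-2}n^{3/10}\ge1$. For $\tau\ge2$ we have $0.9\,\varepsilon\ge0.9(1-\ee^{-2})>\frac23+0.1$. This proves (ii).
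\end{proof}

\begin{proof}[Proof of Lemma \ref{fun2}]
We have $s_1\le u(0)/(n-1)\le2/n$. So $\ee^{\Theta s}=1+O(n^{-1/4})$ on $[0,s_1]$, which gives the bound on $\tilde a$. With $\sigma=\sqrt n\,u\ge1.96$,
\[
\ee^{-\Theta s}\,\tilde b=\sigma\big(2.01+n^{-1/2}-\sigma\big)\le1.96\big(0.05+n^{-1/2}\big).
\]
This proves (i). Since $u'=-(n-1)$,
\[
\tilde b'+2(n-1)\kappa\tilde b=\Theta\tilde b+(n-1)\big(\tilde a+\ee^{\Theta s}\big),
\]
which proves (ii). Finally, $4\kappa(s_1)>2.04\sqrt n$, whereas
\[
1.01\,\tilde a(s_1)+n^{7/5}s_1\le2.0301\sqrt n+O(n^{2/5}).
\]
This proves (iii).
\end{proof}

\end{document}
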